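\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fp{{\mathfrak p}}
\def\fm{{\mathfrak m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}

\title{Curves over $\F_1$ and the Riemann--Roch formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider arithmetic curves over $\F_1$ given by purely multiplicative data: closed points of arbitrary real norms, archimedean places of arbitrary real dimensions, and a group of principal divisors. We prove that a curve which has a real place and satisfies the Riemann--Roch formula is the Arakelov curve of a number field, divided by a finite group of divisor classes. Thus Riemann--Roch forces the existence of an addition. More generally, we characterize all global fields by a Poisson formula at a single place. We deduce a converse theorem for Hecke $L$-functions in which no field is given in advance, and the uniqueness of the curve $\overline{\Spec\Z}$.
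\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin \cite{Manin} asked for a curve over $\F_1$ whose zeta function is the complete Riemann zeta function. In \cite{CC}, A.~Connes and C.~Consani computed the counting distribution that such a curve must have. They also showed that the spectral realization of the zeros of $L$-functions and the functional equation can be read from the multiplicative monoid $\A_K/K^\times$ of a global field $K$, the link being the Poisson formula.

That monoid is manufactured from a field, and the Poisson formula is proved by means of the addition of the field. Over $\F_1$ there is no addition, and multiplicative data alone are very flexible. Any sequence of real numbers $>1$ tending to infinity can serve as a set of primes in the sense of Beurling, and the Riemann hypothesis can fail for such primes even when the associated integers are regularly distributed \cite{DMV}. One therefore needs to know whether the structure which survives over $\F_1$ still singles out arithmetic.\medskip

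{\bf Question}: Which purely multiplicative objects satisfy the Riemann--Roch formula of an arithmetic curve?\medskip

To make this precise we keep from the Arakelov theory of van der Geer and Schoof \cite{GS} only what makes sense without addition. A {\em curve over $\F_1$} (Definition~\ref{curve}) has finite places $p$ of arbitrary real norms $q_p>1$, and finitely many archimedean places $v$ of arbitrary real dimensions $d_v>0$. It carries a group $\Gamma$ of divisors of degree zero, called principal, and a real number $w>0$, which stands for the number of roots of unity. The only axiom is the Riemann--Roch formula for the associated theta series. Our main results (Theorems~\ref{main} and \ref{converse}, Corollary~\ref{specz}) are the following.\medskip

$(1)$ If one of the $d_v$ equals $1$, the places of the curve are exactly the places of a number field $K$, with their usual norms and dimensions. The group $\Gamma$ contains the principal divisors of $K$ with finite index $h$, and $w=2/h$. All such data occur.\medskip

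$(2)$ A system of Beurling primes and Gr\"ossencharakters whose $L$-functions have Hecke's analytic properties and functional equations, with at least one real gamma factor, is the system of prime ideals of a number field.\medskip

$(3)$ Exactly one curve has the complete Riemann zeta function as its zeta function. It has $w=2$, so that it is defined over $\F_{1^2}$.\medskip

In $(1)$ we do not assume that the norms are integers, that the dimensions are $1$ or $2$, that the class number is finite, or that the unit theorem holds. All this follows from Riemann--Roch. Some hypothesis on the places is needed: there is a curve with one archimedean place, of dimension $8$, whose zeta function violates the Riemann hypothesis (Example~\ref{e8}).

We deduce $(1)$ from a theorem which covers all global fields (Theorem~\ref{pointedthm}). There, one place is given an actual local field $k$, of any characteristic, and the Poisson formula is required on $k$. The conclusion is that all the other places acquire an addition as well. A real place needs no such extra datum, because a real number is determined up to sign by its absolute value.

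The proof has three steps. First, the positivity of the dual side of Riemann--Roch shows that a certain graph, whose edges are given by a multiplicative group, has spectrum bounded from below. Second, we decompose this graph into cliques and prove that the clique through $0$ and $1$ is a field. The same decomposition, applied in an ultrapower, yields the triangle inequality at every place. Third, the theorem of Artin and Whaples identifies the field, and a comparison of two Poisson formulas identifies the local factors.

The characterizations of global fields by Artin--Whaples \cite{AW} and Iwasawa \cite{Iwasawa} start from a field. Reconstruction theorems such as \cite{CSLMS} compare two fields which are known to exist. In Hamburger's theorem \cite{Hamburger} and in its extension \cite{EK}, the underlying integers are given. Riemann's functional equation for series with general frequencies, which concerns a single archimedean place, is studied in \cite{KM}, \cite{Ryavec} and \cite{HL}. The results closest to ours in spirit are those of Y.~Meyer \cite{Meyer} and C\'ordoba \cite{Cordoba}, which recover lattices from Poisson formulas for discrete measures, in Meyer's case through Cohen's idempotent theorem. They do not apply at a place where only an absolute value of dimension $d_v\ne1$ is known. The role of positive definite functions in arithmetic Riemann--Roch was brought out by Borisov \cite{Borisov}. Our decomposition into cliques is an infinite analogue of Hoffman's theory of graphs with bounded least eigenvalue \cite{Hoffman}.

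We do not settle the case of curves whose archimedean places all have dimension $2$. Totally complex fields are characterized here only through Theorem~\ref{pointedthm}. Nor do we obtain information on the zeros of the $L$-functions of number fields.

\section{Arakelov curves over $\F_1$}

In this section we define curves and pointed curves, give examples, and state the classification.

\subsection{Divisors and the Riemann--Roch formula}

A {\em system of places} is a set $\Sigma=\Sigma_f\sqcup\Sigma_\infty$, with $\Sigma_\infty$ finite, together with real numbers $q_p>1$ for $p\in\Sigma_f$ and $d_v>0$ for $v\in\Sigma_\infty$. Its group of divisors is
$$
\Div(\Sigma)=\bigoplus_{p\in\Sigma_f}\Z\ \oplus\bigoplus_{v\in\Sigma_\infty}\R .
$$
We write $n_p(D)$ and $x_v(D)$ for the coordinates of a divisor $D$. Its {\em degree} and its {\em effectivity} are
$$
\deg D=\sum_p n_p(D)\log q_p+\sum_v x_v(D),
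$$
$$
\eff(D)=\prod_p 1_{n_p(D)\ge0}\ \prod_v\exp\big(-\pi d_v\,e^{-2x_v(D)/d_v}\big).
$$
Each local factor of $\eff$ increases from $0$ to $1$ as its coordinate goes from $-\infty$ to $+\infty$. We denote by $\Div^0(\Sigma)$ the kernel of the degree.

\begin{defn}\label{curve}
A {\em curve over $\F_1$} is a triple $C=(\Sigma,\Gamma,w)$, where $\Sigma$ is a system of places, $\Gamma\subset\Div^0(\Sigma)$ is a subgroup and $w>0$, with the following property. The series
$$
\theta(D)=1+w\sum_{f\in\Gamma}\eff(D+f)
$$
converges for every $D$, and there is a divisor $\Omega$ such that $h^0=\log\theta$ satisfies
\begin{equation}\label{RR}
h^0(D)-h^0(\Omega-D)=\deg D-\tfrac12\deg\Omega\qquad\forall D\in\Div(\Sigma).
\end{equation}
A place $v\in\Sigma_\infty$ is {\em real} if $d_v=1$.
\end{defn}

The series $\theta(D)$ is a weighted count over the monoid $\Gamma\cup\{0\}$, the term $1$ being the contribution of $0$. An isomorphism of curves is a bijection of places which preserves all the data.

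\begin{example}\label{nf}
Let $K$ be a number field. Take its places, with $q_\fp=N\fp$ and $d_v=[K_v:\R]$, its principal Arakelov divisors, and the number $w_K$ of its roots of unity. Then \eqref{RR} is the Riemann--Roch theorem of \cite{GS}, a case of Tate's Poisson formula \cite{Tate}. We denote this curve by $C_K$.

Let $H$ be a finite subgroup of the Arakelov class group $\Pic(K)$. Replace $\Gamma$ by the inverse image of $H$, and $w_K$ by $w_K/|H|$. The new theta series is the average of the translates of the old one by $H$, so it again satisfies \eqref{RR}. We denote this curve by $C_K/H$.
\end{example}

\begin{example}\label{e8}
Let $\Sigma_f$ be the set of closed points of $\Spec\Z\sqcup\A^3_\Z$, the norm of a point being the fourth power of the order of its residue field. Take one archimedean place, of dimension $8$, and put $\Gamma=\Div^0(\Sigma)$ and $w=240$. There are $\sigma_3(n)$ effective finite divisors of norm $n^4$. Hence $\theta(D)=E_4(iy)$, where $E_4$ is the Eisenstein series and $y=4e^{-\deg D/4}$. The modularity of $E_4$ gives \eqref{RR} with $\deg\Omega=16\log2$. The zeta function of this curve is $\zeta(4s)\zeta(4s-3)$, which has infinitely many zeros with $3/4<\Re s<1$.
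\end{example}

\begin{example}
Let $q\ge2$ be any integer. Take no archimedean place, one place of norm $q^n$ for each aperiodic necklace of length $n$ on $q$ letters, and one more place of norm $q$. Put $\Gamma=\Div^0(\Sigma)$ and $w=q-1$. Then $\theta(D)=\max(1,q^{n+1})$ when $\deg D=n\log q$. This gives a ``projective line over $\F_q$'' even when $q=6$.
\end{example}

A single real place rules out all such exotic examples.

\begin{thm}\label{main}
Let $C$ be a curve over $\F_1$ with a real place. Then $C\cong C_K/H$ for a number field $K\subset\R$ and a finite subgroup $H\subset\Pic(K)$. In particular $w=2/|H|$, and $C\cong C_K$ if $w=2$.
\end{thm}

\subsection{Pointed curves}

Let $k$ be a local field, that is, a non-discrete locally compact field, and let $\|\cdot\|$ be its module. We fix a non-trivial additive character of $k$ and use the self-dual Haar measure for the Fourier transform. Let $\Sigma'$ be a system of places and let $G$ be a subgroup of $k^\times\times\Div(\Sigma')$. We write its elements as $g=(g_o,g')$ and assume the product formula
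\begin{equation}\label{product}
\|g_o\|=e^{\deg g'}\qquad\forall g\in G .
\end{equation}
We think of $o$ as one more place, with completion $k$. Given $\eps>0$, each $D\in\Div(\Sigma')$ defines a positive measure on $k$,
$$
\mu_D=\delta_0+\eps\sum_{g\in G}\eff(D+g')\,\delta_{g_o}.
$$

\begin{defn}\label{pointed}
The quadruple $(k,\Sigma',G,\eps)$ is a {\em pointed curve} if all the $\mu_D$ are tempered Radon measures, and there are $c>0$, $\kappa\in k^\times$ and $\Omega'\in\Div(\Sigma')$ such that
\begin{equation}\label{poisson}
\widehat{\mu_D}=c\,e^{\deg D}\,\kappa_*\mu_{\Omega'-D}\qquad\forall D\in\Div(\Sigma').
\end{equation}
Here $\kappa_*$ is the direct image under multiplication by $\kappa$.
\end{defn}

Changing the additive character only changes $c$ and $\kappa$.

Let $K$ be a global field, $o$ a place of $K$, $k=K_o$, and $\Sigma'$ the system of the other places. Embed $K^\times$ in $k^\times\times\Div(\Sigma')$ by means of principal divisors. For $G=K^\times$ and $\eps=1$, \eqref{poisson} is the adelic Poisson formula. Averaging over cosets shows that it also holds for any $G$ which satisfies \eqref{product} and contains $K^\times$ with finite index $h$, provided $\eps=1/h$.

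\begin{thm}\label{pointedthm}
Every pointed curve is of this form. More precisely, $g\mapsto g_o$ is injective, and there is a global field $K$, dense in $k$, such that
\begin{enumerate}
\item $K^\times$ is a subgroup of finite index $h$ in $G$, and $\eps=1/h$;
\item $\Sigma'$ is the system of the places of $K$ other than $o$, with $q_\fp=N\fp$ and $d_v=[K_v:\R]$;
\item for $g\in K^\times$, $g'$ is the principal divisor of $g$ away from $o$.
\end{enumerate}
\end{thm}

The proof occupies \S\S\ref{addition} and \ref{places}. We first show that it implies Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $o$ be a real place of $C$ and put $\Sigma'=\Sigma\setminus\{o\}$. A prime denotes the projection to $\Div(\Sigma')$. Put
$$
k=\R,\qquad G=\{(\pm e^{-x_o(f)},f')\mid f\in\Gamma\},\qquad \eps=w/2 .
$$
Then \eqref{product} holds. Let $D\in\Div(\Sigma')$ and $y>0$, and apply \eqref{RR} to the divisor obtained from $D$ by adding the coordinate $x_o=-\frac12\log y$. With $c=e^{-\deg\Omega/2}$ and $\kappa=e^{-x_o(\Omega)}$, we get
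\begin{equation}\label{gauss}
\int e^{-\pi yu^2}d\mu_D(u)=c\,e^{\deg D}\int y^{-1/2}e^{-\pi u^2/y}\,d(\kappa_*\mu_{\Omega'-D})(u).
\end{equation}
The right side is $O(y^{-1/2})$ as $y\to0$. Hence $\mu_D([-R,R])=O(R)$ for $R\ge1$, and all the $\mu_D$ are tempered. They are even, and the Gaussians span a dense subspace of the even Schwartz functions. So \eqref{gauss} implies \eqref{poisson}.

Theorem~\ref{pointedthm} now gives a number field $K\subset\R$ whose system of places is $\Sigma$. Its principal divisors form the subgroup $K^\times/\{\pm1\}$, of index $h$ in $G/\{\pm1\}=\Gamma$. Finally $w=2\eps=w_K/h$.
\end{proof}

\section{Positivity and the addition}\label{addition}

We fix a pointed curve. For $g\in G$, $p\in\Sigma'_f$ and $v\in\Sigma'_\infty$ we put
$$
|g|_p=q_p^{-n_p(g')},\qquad |g|_v=e^{-x_v(g')/d_v}.
$$
At this stage these are only homomorphisms $G\to\R_{>0}$. In this section we construct a field on which they become valuations.

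\subsection{First consequences of the Poisson formula}

Fix a Bruhat--Schwartz function $\phi_0$ on $k$ with $\phi_0\ge0$, $\widehat{\phi_0}\ge0$ and $\phi_0(0)=1$, namely a Gaussian or the indicator function of the ring of integers. Put $\vartheta(D)=\int\widehat{\phi_0}\,d\mu_D$.

\begin{lem}\label{growth}
$1)$ If one coordinate of $D$ tends to $+\infty$ while the others are fixed, then $\vartheta(D)\sim c\,e^{\deg D}$.

$2)$ For each $v\in\Sigma'$, the homomorphism $|\cdot|_v$ is non-trivial.

$3)$ Let $O\subset k^\times$ be a non-empty open set. If $\|t\|$ is large enough, then $tO$ contains $g_o$ for some $g\in G$.
\end{lem}

\begin{proof}
By \eqref{poisson}, $\vartheta(D)=c\,e^{\deg D}\int\phi_0(\kappa u)\,d\mu_{\Omega'-D}(u)$. Each term of the integral, except the term at $0$, decreases to zero. This proves $1)$. If $|\cdot|_v$ were trivial, $\vartheta(D)$ would be bounded as a function of the coordinate at $v$. This proves $2)$.

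For $3)$, choose a Bruhat--Schwartz function $\phi$ such that $\widehat\phi\ge0$ is non-zero and supported in $O$. As $\|t\|\to\infty$, dominated convergence gives
$$
\|t\|^{-1}\int\widehat\phi(u/t)\,d\mu_0(u)=c\int\phi(t\kappa u)\,d\mu_{\Omega'}(u)\longrightarrow c\,\phi(0)>0 .\qedhere
$$
\end{proof}

In what follows, positive definiteness always refers to the additive group of a field, with the {\em discrete} topology. For $t\ge 0$ put $\varphi_v(t)=e^{-t^2}$ if $v\in\Sigma'_\infty$, and $\varphi_v(t)=1_{t\le1}$ if $v\in\Sigma'_f$.

\begin{lem}\label{posdef}
The map $g\mapsto g_o$ is injective. If we identify $G$ with its image in $k^\times$, the function $1_{\{0\}}+\eps1_G$ is positive definite on $k$. So is the function
\begin{equation}\label{localpd}
u\mapsto 1_{\{0\}}(u)+\eps\,1_G(u)\,\varphi_v(|u|_v/T),
\end{equation}
for every $v\in\Sigma'$ and $T>0$.
\end{lem}

\begin{proof}
The function $u\mapsto\int\phi_0(t(u-z))\,d\mu_D(z)$ is positive definite, because $\widehat{\phi_0}$ and $\widehat{\mu_D}$ are positive. Letting $\|t\|\to\infty$, we see that $u\mapsto\mu_D(\{u\})$ is positive definite. In particular $\mu_D(\{1\})\le\mu_D(\{0\})=1$.

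Now let all the coordinates of $D$ tend to $+\infty$, along the directed set $\Div(\Sigma')$. It follows that the kernel of $g\mapsto g_o$ has at most $1/\eps$ elements. This kernel embeds in the torsion free group $\Div(\Sigma')$, so it is trivial. The same limit gives the function $1_{\{0\}}+\eps1_G$. Keeping the coordinate at $v$ fixed gives \eqref{localpd}.
\end{proof}

\subsection{Decomposition into cliques}

The next proposition is the source of all the additive structure.

\begin{prop}\label{blocks}
Let $E$ be a field, $U\subset E^\times$ an infinite subgroup, and $S\subset E^\times$ a non-empty set with $US=S$. Assume that $1_{\{0\}}+\eps1_S$ is positive definite on $E$ for some $\eps>0$. Then there are non-zero additive subgroups $B_1,\dots,B_h$ of $E$ such that
\begin{enumerate}
\item[$a)$] $S\cup\{0\}=B_1\cup\dots\cup B_h$, and $B_i\cap B_j=\{0\}$ for $i\ne j$;
\item[$b)$] $U$ permutes the $B_i$, so that a subgroup $U_1$ of finite index preserves each of them;
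\item[$c)$] if $x,x'\in S$, and $x+rx'\in S\cup\{0\}$ for $h+1$ values of $r\in U_1$, then $x$ and $x'$ lie in the same $B_i$.
\end{enumerate}
\end{prop}

\begin{proof}
A real positive definite function is even, so $S=-S$. Call $x,y\in E$ {\em adjacent} if $x-y\in S$. There are unit vectors $\xi_x$ ($x\in E$) in a real Hilbert space such that, for $x\ne y$, the product $\langle\xi_x,\xi_y\rangle$ is $\eps$ if $x$ and $y$ are adjacent, and $0$ otherwise.

By a {\em clique} we mean an infinite sequence $(x_n)$ of distinct, pairwise adjacent elements. For a clique, the bounded sequence $\xi_{x_n}$ converges weakly, since its products with each $\xi_{x_m}$ converge. Its limit $\eta$ satisfies
$$
\|\eta\|^2=\eps,\qquad\langle\xi_y,\eta\rangle\in\{0,\eps\}\quad\forall y\in E .
$$
If $\eta'$ is the limit of another clique, it follows that $\langle\eta,\eta'\rangle\in\{0,\eps\}$. Thus two such limits are either equal or orthogonal. We call
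$$
B(\eta)=\{y\in E\mid\langle\xi_y,\eta\rangle=\eps\}
$$
a {\em block}. It is the set of elements adjacent to all but finitely many $x_n$. In particular it contains the clique. The maps $z\mapsto\pm uz+a$, with $u\in U$ and $a\in E$, preserve adjacency, and so they permute the blocks.

We shall use the following observation several times.\smallskip

$(*)$ Let $Y\subset E$ be infinite, and let $\zeta$ be a vector with $\langle\xi_y,\zeta\rangle=\eps$ for all $y\in Y$. Then $Y$ contains a clique, and its limit $\eta'$ satisfies $\langle\eta',\zeta\rangle=\eps$.\smallskip

Indeed, by Bessel's inequality $Y$ has no infinite subset of pairwise non-adjacent elements, and Ramsey's theorem gives the clique. Taking $\zeta=\eta$, we see that every infinite subset of $B(\eta)$ contains a clique, and that every clique in $B(\eta)$ has limit $\eta$. Taking $\zeta=\xi_0$, we see that every infinite subset of $S$ contains a clique whose block contains $0$.

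The limits $\eta$ with $0\in B(\eta)$ are pairwise orthogonal. By Bessel's inequality for $\xi_0$ there are at most $1/\eps$ of them. There is at least one, since $S$ is infinite. Denote them by $\eta_1,\dots,\eta_h$ and put $B_i=B(\eta_i)$. Assertion $b)$ is then clear. Notice that every non-zero orbit of $U_1$ is infinite.

For $i\ne j$ the set $B_i\cap B_j$ is finite, since otherwise it would contain a clique with the two limits $\eta_i$ and $\eta_j$. The set $B_i\setminus S$ is also finite, since otherwise it would contain a clique, and this would give $\langle\xi_0,\eta_i\rangle=0$. Both sets are stable under $U_1$, so both are equal to $\{0\}$. If $x\in S$, the orbit $U_1x$ contains a clique lying in some $B_i$, and therefore $x\in B_i$. This proves $a)$.

Next we show that $B_i$ is a group. Let $x\in B_i$ be non-zero. Then $x-B_i$ is a block containing $0$ and $x$, so $x-B_i=B_i$. Thus $x-x'\in B_i$ whenever $x,x'\in B_i$ and $x\neq0$. Choosing $x'\in B_i\setminus\{0,x\}$, we also get $-x=(x'-x)-x'\in B_i$.

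Finally, in the situation of $c)$, two elements $x+rx'$ and $x+r'x'$ with $r\ne r'$ lie in the same $B_j$. This group is stable under $U_1$. It therefore contains their difference $(r-r')x'$, as well as
$$
r(x+r'x')-r'(x+rx')=(r-r')x .
$$
The non-zero element $(r-r')x$ also lies in the group $B_i$ which contains $x$, so $x\in B_j$. For the same reason $x'\in B_j$.
\end{proof}

\subsection{The field}

\begin{prop}\label{field}
There is a dense subfield $K\subset k$ such that $K^\times$ is a subgroup of finite index in $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{growth}, the group $G$ is unbounded in $k$, hence infinite. Apply Proposition~\ref{blocks} with $E=k$ and $U=S=G$, and let $K$ be the group $B_i$ which contains $1$. If $x\in K$ is non-zero, then $xK$ is one of the $B_j$ and contains $x$. Hence $xK=K$, and $K$ is a field. The groups $gK$, for $g\in G$, are among the $B_j$. So $K^\times$ has finite index in $G$, and in particular $K$ is unbounded.

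Let $\overline K$ be the closure of $K$, and let $X=G\overline K$. This is a finite union of lines over the infinite field $\overline K$. If $\overline K\ne k$, then $X$ is a proper closed subset of $k$, invariant under $K^\times$. Its complement contradicts part $3)$ of Lemma~\ref{growth}.
\end{proof}

\subsection{The triangle inequality}

By a {\em valuation} of $K$ we mean a positive power of an absolute value. We recall Artin's criterion \cite[\S1]{Cassels}: a homomorphism $|\cdot|:K^\times\to\R_{>0}$, extended by $|0|=0$, is a valuation as soon as $|x+y|\le A\max(|x|,|y|)$ for some constant $A$.

\begin{prop}\label{triangle}
For each $v\in\Sigma'$, the restriction of $|\cdot|_v$ to $K$ is a non-trivial valuation.
\end{prop}

\begin{proof}
We drop the index $v$. The homomorphism $|\cdot|$ is non-trivial on $G$, hence also on the subgroup $K^\times$ of finite index.

Let $\mathcal U$ be a non-principal ultrafilter on $\N$, and let $E=K^\N/\mathcal U$ be the ultrapower of $K$. All limits below are taken along $\mathcal U$. Put
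$$
\fm=\{(x_n)\in E\mid\lim|x_n|=0\},\qquad S=\fm\setminus\{0\}.
$$
The set $\fm$ is stable under multiplication by $\fm$ and by $K^\times$. Since $|\cdot|$ takes arbitrarily small values on $K^\times$, any finite subset of $E$ is mapped into $\fm$ by multiplication by a suitable $t\in S$.

We claim that $1_{\{0\}}+\eps1_S$ is positive definite on $E$. Let $x^1,\dots,x^m\in E$ be distinct. Choose $T_n>0$ which tend to $0$ so slowly that $|x^i_n-x^j_n|/T_n\to0$ whenever $x^i-x^j\in\fm$. For the other pairs this ratio tends to $\infty$. The function \eqref{localpd}, with $T=T_n$, gives a positive semidefinite matrix at the points $x^1_n,\dots,x^m_n$. The limit of these matrices is the matrix of $1_{\{0\}}+\eps1_S$ at $x^1,\dots,x^m$. This proves the claim.

Apply Proposition~\ref{blocks} with $U=K^\times$. It gives groups $B_1,\dots,B_l$ with union $\fm$, and a subgroup $U_1\subset K^\times$. Choose non-zero elements $z_i\in B_i$ and a set $R\subset U_1$ of $l+1$ elements. Then choose $t\in S$ such that
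$$
t(z_1+rz_i)\in\fm\qquad\forall r\in R,\quad 1\le i\le l .
$$
By $c)$, all the $tz_i$ lie in a single group $B_j$. If $z\in B_i$ is non-zero, then $t(z+rz_i)\in tB_i\subset\fm$ for all $r\in U_1$, and $c)$ gives $tz\in B_j$. Thus $t\fm\subset B_j$, and so
\begin{equation}\label{sum}
t(z+z')\in\fm\qquad\forall z,z'\in\fm .
\end{equation}

Suppose that Artin's criterion fails. Then $1$ is a sum of two elements of $K$ of arbitrarily small value. Write $t=(t_n)$ with $t_n\ne0$, and choose $a_n+b_n=1$ with $|a_n|,|b_n|\le|t_n|/n$. The elements $z=(a_n/t_n)$ and $z'=(b_n/t_n)$ belong to $\fm$, while $t(z+z')=1$. This contradicts \eqref{sum}.
\end{proof}

\begin{rem}
Apart from the growth properties in Lemma~\ref{growth}, this section has used only the positivity of the measures $\widehat{\mu_D}$. Their exact form will serve to determine the local factors.
\end{rem}

\section{The places of a pointed curve}\label{places}

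We keep the field $K$ of Proposition~\ref{field}. We put $h=[G:K^\times]$ and choose representatives $g_1=1,g_2,\dots,g_h$ of $G/K^\times$.

\subsection{The product formula}

We use the following theorem of Artin and Whaples \cite{AW}. Let a field carry a set of pairwise inequivalent non-trivial valuations, such that the values of each non-zero element are almost all $1$ and have product $1$. Assume that one of the valuations is archimedean, or discrete with finite residue field. Then the field is a global field, the set contains a valuation for every place, and these valuations are the normalized ones raised to a common power.

\begin{prop}\label{bijection}
The field $K$ is a global field, and $\{o\}\sqcup\Sigma'$ is in bijection with its set of places. Under this bijection,

$1)$ each $p\in\Sigma'_f$ corresponds to a non-archimedean place $\fp$, and there is an integer $m_p\ge1$ with $N\fp=q_p^{m_p}$ and $n_p(x')=m_p\ord_\fp(x)$ for $x\in K^\times$;

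$2)$ each $v\in\Sigma'_\infty$ corresponds to an embedding $\sigma_v:K\to K_v$, with $K_v=\R$ or $\C$, and $|x|_v=|\sigma_vx|^{a_v}$, where $a_v=[K_v:\R]/d_v$.
\end{prop}

\begin{proof}
By \eqref{product}, for $x\in K^\times$,
$$
\|x\|\,\prod_p|x|_p\,\prod_v|x|_v^{d_v}=1,
$$
and almost all the factors are $1$. By Proposition~\ref{triangle} each factor is a non-trivial valuation. An equivalence class of valuations therefore contains only finitely many of the factors. Multiply together the factors in each class and apply the theorem of Artin and Whaples; its last hypothesis holds at $o$. It shows that $K$ is a global field and that $\{o\}\sqcup\Sigma'$ maps onto the set of its places.

Suppose that two elements have the same image. One of them, say $v$, is different from $o$. In the sum
$$
\vartheta(D)=\widehat{\phi_0}(0)+\eps\sum_{i=1}^h\sum_{x\in K^\times}\widehat{\phi_0}(g_ix)\eff(D+g_i'+x'),
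$$
replace the local factor at $v$ by its upper bound $1$. There remains at least one factor for each place $u$ of $K$. For almost all $u$ it is the indicator function of $\|x\|_u\le1$, and for the other $u$ it is $O(\max(1,\|x\|_u)^{-3})$. The sum is thus dominated by a multiple of $\sum_x\mathrm{ht}(x)^{-3}$, where $\mathrm{ht}(x)=\prod_u\max(1,\|x\|_u)$. This series converges, because $O(T^2)$ elements of $K$ have height at most $T$. So $\vartheta(D)$ is bounded as a function of the coordinate at $v$, contrary to Lemma~\ref{growth}. The map is therefore bijective.

Since $K$ is dense in $k$, the valuation $\|\cdot\|$ is the normalized one. The common power is thus $1$. For $p\in\Sigma'_f$ the valuation $|\cdot|_p$ is discrete, and $1)$ follows.

It remains to show that $v\in\Sigma'_\infty$ corresponds to an archimedean place. If not, the group $|G|_v$ is discrete in $\R_{>0}$. Fix the other coordinates of $D$. Lemma~\ref{growth} then gives
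$$
\sum_{t\in|G|_v}c_t\,e^{-yt^2}\sim A\,y^{-d_v/2}\qquad(y\to0),
$$
with $c_t\ge0$ and $A>0$. By Karamata's Tauberian theorem, $\sum_{t\le T}c_t\sim A'T^{d_v}$ with $A'>0$. But this sum is constant on each interval $[\lambda^j,\lambda^{j+1})$, where $\lambda>1$ generates $|G|_v$. This is a contradiction.
\end{proof}

\subsection{The local factors}

To finish the proof of Theorem~\ref{pointedthm}, we compare \eqref{poisson} with the Poisson formula of $K$.

\begin{prop}\label{local}
One has $h\eps=1$, $a_v=1$ for all $v\in\Sigma'_\infty$, and $m_p=1$ for all $p\in\Sigma'_f$.
\end{prop}

\begin{proof}
Products over $v$ run through $\Sigma'_\infty$ and may be empty. On $k$ and on the $K_v$ we use the local components of a non-trivial character of $\A_K/K$. Fix the finite part of $D$, and regard $y_v=d_ve^{-2x_v(D)/d_v}$ as positive variables. The set
$$
I_i=\{x\in K\mid m_p\ord_\fp(x)\ge-n_p(D+g_i')\quad\forall p\in\Sigma'_f\}
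$$
is a lattice in $k\times\prod_vK_v$, and its dual lattice $I_i^*$ is contained in $K$. Put
$$
\psi_v(z)=\exp(-\pi|z|^{2a_v}),\qquad\lambda_{i,v}=(y_v|g_i|_v^2)^{1/(2a_v)} .
$$
Splitting $G$ into cosets of $K^\times$ gives
\begin{equation}\label{split}
\mu_D=(1-h\eps)\,\delta_0+\eps\sum_{i=1}^h\nu_i,\qquad
\nu_i=\sum_{x\in I_i}\prod_v\psi_v(\lambda_{i,v}\sigma_vx)\ \delta_{g_ix}.
\end{equation}

The function $\psi_v$ is smooth away from $0$ and decays rapidly with all its derivatives. Near $0$ it is a power series in $|z|^{2a_v}$. Hence $\widehat{\psi_v}(z)=O((1+|z|)^{-[K_v:\R]-2a_v})$. The product of these bounds with a rapidly decreasing function on $k$ is summable over any lattice. The Poisson formula for $I_i$ therefore applies, and gives
\begin{equation}\label{dual}
\widehat{\nu_i}=V_i\sum_{\xi\in I_i^*}\ \prod_v\frac{\widehat{\psi_v}(\sigma_v\xi/\lambda_{i,v})}{\widehat{\psi_v}(0)}\ \delta_{\xi/g_i},
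\qquad
V_i=\frac{\prod_v\widehat{\psi_v}(0)\,\lambda_{i,v}^{-[K_v:\R]}}{\|g_i\|\covol(I_i)} .
\end{equation}
Put $V=c\,e^{\deg D}$. Both $V_i$ and $V$ are proportional to $\prod_vy_v^{-d_v/2}$, so the ratio $V_i/V>0$ does not depend on the $y_v$.

Fix $i$ and a non-zero $\xi\in I_i^*$, and compare the masses of the two sides of \eqref{poisson} at the point $\xi/g_i$. On the left only $\nu_i$ contributes, because the cosets $g_j^{-1}K^\times$ are disjoint and $\widehat{\delta_0}$ has no atoms. On the right, by the definition of $\mu_{\Omega'-D}$, the mass is either zero for all $(y_v)$, or equal to $\eps V\exp(-\sum_vb_v/y_v)$ with constants $b_v>0$. By \eqref{dual}, the mass on the left is non-zero when all the $y_v$ are large. Hence
\begin{equation}\label{compare}
\frac{V_i}{V}\,\prod_v\frac{\widehat{\psi_v}(\sigma_v\xi/\lambda_{i,v})}{\widehat{\psi_v}(0)}=\exp\Big(-\sum_vb_v/y_v\Big).
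\end{equation}

Letting all the $y_v$ tend to $\infty$ gives $V_i=V$ for every $i$. The masses at $0$ in \eqref{poisson} give $\eps\sum_iV_i=V$. Thus $h\eps=1$.

Next let all the variables but one tend to $\infty$ in \eqref{compare}. Since $\widehat{\psi_v}$ is radial, we obtain
$$
\widehat{\psi_v}(z)=\widehat{\psi_v}(0)\exp(-b|z|^{2a_v})\qquad\forall z\in K_v,
$$
for some $b>0$. On the other hand, $\psi_v$ is positive, radial and rapidly decreasing. So $\widehat{\psi_v}(0)-\widehat{\psi_v}(z)$ is asymptotic to a positive multiple of $|z|^2$ as $z\to0$. Thus $a_v=1$.

Finally, use the equality $V_1=V$ for two divisors with the same archimedean part. The first has finite part zero. The second has $n_p=-1$ and its other finite coordinates zero. In passing from the first to the second, the condition $\ord_\fp(x)\ge0$ in $I_1$ becomes $\ord_\fp(x)\ge1$, so $V_1$ is divided by $N\fp$. At the same time $V$ is divided by $q_p$. Thus $q_p=N\fp$ and $m_p=1$.
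\end{proof}

Lemma~\ref{posdef} and Propositions~\ref{field}, \ref{bijection} and \ref{local} together prove Theorem~\ref{pointedthm}.

\section{$L$-functions and the curve $\overline{\Spec\Z}$}

\subsection{A converse theorem without a field}

Let $\Sigma$ be a system of places with $\sum_pq_p^{-\sigma}<\infty$ for $\sigma>1$. Let $\Gamma$ be a discrete subgroup of $\Div^0(\Sigma)$ such that $\Pic^0=\Div^0(\Sigma)/\Gamma$ is compact, and put $\Pic=\Div(\Sigma)/\Gamma$. A unitary character of $\Pic$ has the form
$$
\chi(D)=\prod_p\chi_p^{n_p(D)}\prod_ve^{it_vx_v(D)} .
$$
For $\Re s>1$, its complete $L$-function is
\begin{equation}\label{Lfunction}
\begin{aligned}
\Lambda(s,\chi)&=\int_{\Div(\Sigma)}\eff(D)\,\chi(D)\,e^{-s\deg D}\,dD\\
&=\prod_v\gamma_{d_v}(s-it_v)\prod_p(1-\chi_pq_p^{-s})^{-1},
\end{aligned}
\end{equation}
where $\gamma_d(s)=\frac d2(\pi d)^{-ds/2}\Gamma(ds/2)$. For a number field these are the $L$-functions of the everywhere unramified Gr\"ossencharakters.

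\begin{thm}\label{converse}
Assume that $d_o=1$ for some $o\in\Sigma_\infty$, and that
\begin{enumerate}
\item $s(s-1)\Lambda(s,1)$ is entire, and $\Lambda(s,\chi)$ is entire for every $\chi$ non-trivial on $\Pic^0$;
\item each $\Lambda(s,\chi)$ is bounded at infinity in vertical strips;
\item there is a divisor $\Omega$ such that, for all $\chi$,
$$
\Lambda(s,\chi)=\chi(\Omega)\,e^{(1/2-s)\deg\Omega}\,\Lambda(1-s,\bar\chi).
$$
\end{enumerate}
Then $\Sigma$ is the system of places of a number field $K$, the group $\Pic$ is the quotient of $\Pic(K)$ by a finite subgroup, and the $\Lambda(s,\chi)$ are Hecke $L$-functions of $K$.
\end{thm}

\begin{proof}
By Theorem~\ref{main} it suffices to find $w>0$ such that $(\Sigma,\Gamma,w)$ is a curve. We use Hecke's contour argument. Put $\omega=\deg\Omega$ and
$$
\Theta(D)=\sum_{f\in\Gamma}\eff(D+f),\qquad\Theta^*(D)=e^{\deg D-\omega/2}\,\Theta(\Omega-D).
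$$
The convergence of \eqref{Lfunction} shows that $\Theta$ is finite almost everywhere. Its terms increase with each $x_v$, so the series converges locally uniformly and $\Theta$ is continuous.

Use the coordinate at $o$ to split $\Pic=\Pic^0\times\R$, the second projection being the degree. Let $\chi$ be a character of $\Pic^0$, extended trivially to $\R$. Put $\Theta_\chi(t)=\int_{\Pic^0}\Theta(P,t)\chi(P)\,dP$, and define $\Theta^*_\chi$ in the same way. By \eqref{Lfunction} and the functional equation,
$$
\Lambda(s,\chi)=\int_\R\Theta_\chi(t)e^{-st}dt\quad(\Re s>1),\qquad
\Lambda(s,\chi)=\int_\R\Theta^*_\chi(t)e^{-st}dt\quad(\Re s<0).
$$
The function $\Lambda(s,\chi)$ decays rapidly on the lines $\Re s=2$ and $\Re s=-1$, and hence also between them, by the Phragm\'en--Lindel\"of principle. By Laplace inversion, $\Theta_\chi(t)-\Theta^*_\chi(t)$ is the sum of the residues of $\Lambda(s,\chi)e^{st}$. This sum is $0$ for $\chi\ne1$. For $\chi=1$ it is $\rho\,(e^t-e^{\omega/2})$, where $\rho\ge0$ is the residue of $\Lambda(s,1)$ at $s=1$.

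If $\rho$ were zero, we would have $\Theta_1(t)=\Theta_1^*(t)=O(e^{-t})$. This is impossible, since $\Theta_1$ is positive and increasing. Thus $\rho>0$. Comparing Fourier coefficients on $\Pic^0$ gives
$$
w\,\big(\Theta(D)-\Theta^*(D)\big)=e^{\deg D-\omega/2}-1,\qquad w=\frac{\mathrm{vol}(\Pic^0)}{\rho\,e^{\omega/2}} .
$$
This is \eqref{RR} for $\theta=1+w\Theta$.
\end{proof}

\subsection{Uniqueness of $\overline{\Spec\Z}$}

The {\em zeta function} of a curve is the product \eqref{Lfunction} for $\chi=1$.

\begin{cor}\label{specz}
Let $C$ be a curve over $\F_1$ whose zeta function is, for large real $s$, a constant multiple of $\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Then $C\cong C_\Q$. The same conclusion holds if $C$ has a single archimedean place and this place is real.
\end{cor}

\begin{proof}
Let $r$ be the number of archimedean places. By Stirling's formula, as $s\to+\infty$ the logarithm of the zeta function is
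$$
\tfrac12\Big(\sum_vd_v\Big)s\log s+As-\tfrac r2\log s+O(1)
$$
for some constant $A$. The first hypothesis thus gives $\sum d_v=1$ and $r=1$, which is the second hypothesis. By Theorem~\ref{main}, $C\cong C_K/H$ for a field $K$ of degree $1$. Since $\Pic(\Q)\cong\R$ is torsion free, $H$ is trivial.
\end{proof}

In particular, the counting distribution of such a curve is the one computed in \cite[\S2]{CC}.

\begin{rem}
By Theorem~\ref{main}, the Riemann hypothesis for the $L$-functions of all curves with a real place is equivalent to the Riemann hypothesis for the unramified Hecke $L$-functions of number fields with a real place. Forgetting the addition thus creates no new counterexample, as long as Riemann--Roch is kept for all divisors. Example~\ref{e8} shows that any argument from these axioms must use the dimensions of the archimedean places.
\end{rem}

\begin{thebibliography}{99}

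\bibitem{AW} E.~Artin, G.~Whaples, {\em Axiomatic characterization of fields by the product formula for valuations}, Bull. Amer. Math. Soc. 51 (1945), 469--492.

\bibitem{Borisov} A.~Borisov, {\em Convolution structures and arithmetic cohomology}, Compositio Math. 136 (2003), 237--254.

\bibitem{Cassels} J.~W.~S.~Cassels, {\em Global fields}, in Algebraic Number Theory, Academic Press, 1967, 42--84.

\bibitem{CC} A.~Connes, C.~Consani, {\em Schemes over $\F_1$ and zeta functions}, Compositio Math. 146 (2010), 1383--1415.

\bibitem{Cordoba} A.~C\'ordoba, {\em Dirac combs}, Lett. Math. Phys. 17 (1989), 191--196.

\bibitem{CSLMS} G.~Cornelissen, B.~de Smit, X.~Li, M.~Marcolli, H.~Smit, {\em Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory 5 (2019), Art.~7.

\bibitem{DMV} H.~Diamond, H.~Montgomery, U.~Vorhauer, {\em Beurling primes with large oscillation}, Math. Ann. 334 (2006), 1--36.

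\bibitem{EK} L.~Ehrenpreis, T.~Kawai, {\em Poisson's summation formula and Hamburger's theorem}, Publ. Res. Inst. Math. Sci. 18 (1982).

\bibitem{GS} G.~van der Geer, R.~Schoof, {\em Effectivity of Arakelov divisors and the theta divisor of a number field}, Selecta Math. (N.S.) 6 (2000), 377--398.

\bibitem{Hamburger} H.~Hamburger, {\em \"Uber die Riemannsche Funktionalgleichung der $\zeta$-Funktion}, Math. Z. 10 (1921), 240--254.

\bibitem{HL} T.~Hilberdink, M.~Lapidus, {\em Beurling zeta functions, generalised primes, and fractal membranes}, Acta Appl. Math. 94 (2006), 21--48.

\bibitem{Hoffman} A.~J.~Hoffman, {\em On spectrally bounded graphs}, in A Survey of Combinatorial Theory, North-Holland, 1973, 277--283.

\bibitem{Iwasawa} K.~Iwasawa, {\em On the rings of valuation vectors}, Ann. of Math. 57 (1953), 331--356.

\bibitem{KM} J.-P.~Kahane, S.~Mandelbrojt, {\em Sur l'\'equation fonctionnelle de Riemann et la formule sommatoire de Poisson}, Ann. Sci. \'Ecole Norm. Sup. 75 (1958), 57--80.

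\bibitem{Manin} Y.~I.~Manin, {\em Lectures on zeta functions and motives (according to Deninger and Kurokawa)}, Ast\'erisque 228 (1995), 121--163.

\bibitem{Meyer} Y.~Meyer, {\em Nombres de Pisot, nombres de Salem et analyse harmonique}, Lecture Notes in Math. 117, Springer, 1970.

\bibitem{Ryavec} C.~Ryavec, {\em Riemann's functional equation}, Rocky Mountain J. Math. 5 (1975), no.~4.

\bibitem{Tate} J.~Tate, {\em Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory, Academic Press, 1967, 305--347.

\end{thebibliography}
\end{document}
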